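# Spin-orbit coupling induced geometric squeezing at the optimal rate in interacting Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric squeezing reduces the fluctuations of one guiding-center coordinate of a Bose-Einstein condensate (BEC). Zhu *et al.* recently showed that spin-orbit coupling (SOC) can produce it in an isotropic trap. In their perturbative scheme only one spin component at a time follows an exponential law, two-mode squeezing stops at 3 dB, and interactions suppress the effect. We remove all three limitations by switching the isotropic trap on and off and applying uniform spin rotations. We work with the full two-dimensional Gross-Pitaevskii equation, at any nonzero SOC strength and any repulsive interaction. We prove that the variances of both spin components and the joint-noise factor can be brought below $e^{-\Gamma T}$ in a long time $T$, for every $\Gamma<\Gamma_*\approx0.162\,\omega$, where $\omega$ is the trap frequency. We also prove that these controls cannot exceed $\Gamma_*$, which is exactly two thirds of the largest parametric growth rate of the trap. In a static trap the variances cannot fall faster than $T^{-2}$, so the modulation is necessary.

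## I. Introduction

A squeezed state trades larger noise in one quadrature for noise below the standard quantum limit (SQL) in the other. In a rotating BEC the two quadratures can be the guiding-center coordinates. Fletcher *et al.* realized this *geometric squeezing* with a rotating anisotropic trap [1]. Later work analyzed its dynamics [2,3], added Floquet squeezing of the cyclotron mode [4], and studied interacting condensates [5]. These schemes use a single spin state and an anisotropic potential.

Raman-induced SOC [6] offers another way to break rotational symmetry. Zhu *et al.* [7] showed that it generates a squeezing Hamiltonian at second order in perturbation theory. Their rotation frequency can be tuned for one spin component only, and their joint-noise factor reaches $1/2$ before growing again. With interactions, they reported finding no regime in which both components squeeze exponentially. This leaves open whether SOC can squeeze both components of an interacting BEC without bound, and how fast.

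In this paper, we answer both questions without perturbation theory in the SOC or the interaction. An isotropic modulation of the trap supplies the gain, and SOC acts once, as a spin-dependent astigmatic lens. A matching lower bound shows that the resulting exponent is optimal.

We use several existing ideas. Enhancing a linear coupling by parametric squeezing, and then undoing that squeezing, is known as Hamiltonian amplification [8,9]. Spin-dependent forces have been used to squeeze a single oscillator [10,11]. Our lens is built by quantum signal processing [12,13], previously applied to oscillators in Refs. [14,15]. The new results are the protocol for an interacting spinor gas, its error bounds, and the sharp rate.

Section II reviews isotropic trap modulation. Section III states the main theorem and constructs the protocol. Section IV evaluates the squeezing of its target state, and Sec. V bounds the effect of interactions. Section VI proves optimality. Sections VII and VIII contain a discussion and a summary.

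## II. Isotropic Trap Induced Amplification

We set $\hbar=m=\omega=1$ and write $h=(\mathbf p^2+r^2)/2$. The guiding-center quadratures are

$$X=\frac{x+p_y}{2},\qquad Y=\frac{y-p_x}{2},\qquad X(\theta)=X\cos\theta+Y\sin\theta, \tag{1}$$

and the SQL is a variance of $1/4$. The trap is $w(t)r^2/2$ with $0\le w\le1$. Each Cartesian direction then has the classical equation

$$\ddot f+w(t)f=0. \tag{2}$$

Write $|f|_t=(f^2+\dot f^2)^{1/2}$, and define $\kappa$ by

$$\int_0^{1/\kappa}\ln(1+z^2)\,dz=2\pi,\qquad \kappa\approx0.2436. \tag{3}$$

The following lemma identifies $\kappa$ as the largest growth rate. It is a version of the known bang-bang control of an oscillator [16,17].

**Lemma 1.** (i) Every nonzero real solution of Eq. (2) obeys $|f|_t\le Ce^{\kappa|t-t'|}|f|_{t'}$, and its zeros are at least $\pi$ apart. (ii) Every $\mathsf M\in SL(2,\mathbb R)$ is the transfer matrix of an on-off sequence, $w\in\{0,1\}$, of duration at most $\kappa^{-1}\ln\|\mathsf M\|+C$. Here $C$ is an absolute constant.

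*Proof.* Put $(f,\dot f)=|f|_t(\sin\varphi,\cos\varphi)$. Then

$$\dot\varphi=\cos^2\varphi+w\sin^2\varphi,\qquad \frac{d}{dt}\ln|f|_t=(1-w)\sin\varphi\cos\varphi .$$

Since $0\le\dot\varphi\le1$, the statement about zeros follows. Define

$$K(\varphi)=\max\{0,\tan\varphi-\kappa\tan^2\varphi\}-\kappa .$$

The inequality $\frac{d}{dt}\ln|f|_t-\kappa\le K(\varphi)\dot\varphi$ holds at $w=0$ and at $w=1$. It is linear in $w$, so it holds throughout. The integral of $K$ over its period $\pi$ is

$$\tfrac12\ln(1+\kappa^{-2})-\kappa t_c,\qquad t_c=\kappa^{-1}+\pi-\arctan\kappa^{-1},$$

which vanishes by Eq. (3). Thus $K$ has a bounded primitive, which proves (i) forward in time. The backward bound follows from $\|\mathsf M^{-1}\|=\|\mathsf M\|$.

For (ii), switch the trap off for a time $\kappa^{-1}$ and on for a time $\pi-\arctan\kappa^{-1}$. This cycle multiplies the vector $(0,1)$ by $-e^{\kappa t_c}$. Under repetition, the norm of the transfer matrix therefore reaches $\|\mathsf M\|$, by continuity, within a time $\kappa^{-1}\ln\|\mathsf M\|+t_c$. By the singular value decomposition, two matrices in $SL(2,\mathbb R)$ of equal norm differ by a rotation on each side. Holding the trap on for less than $2\pi$ supplies each rotation. ∎

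The transfer matrix fixes the one-body propagator up to a global phase, which we omit. In particular, Lemma 1 realizes any product of the operators

$$\mathsf F_t=e^{-it\mathbf p^2/2}\quad(t\in\mathbb R),\qquad (\mathsf D_\lambda\psi)(\mathbf r)=\lambda\psi(\lambda\mathbf r).$$

Contact interactions in two dimensions are compatible with these operations [18,19]. Let $\ddot\lambda+w\lambda=\lambda^{-3}$ and $\dot\tau=\lambda^{-2}$. The substitution

$$\Psi(\mathbf r,t)=\lambda^{-1}e^{i\dot\lambda r^2/2\lambda}\,u(\mathbf r/\lambda,\tau) \tag{4}$$

maps the Gross-Pitaevskii (GP) equation in the modulated trap, without SOC, exactly onto

$$i\partial_\tau u=hu+g|u|^2u. \tag{5}$$

The function $\lambda\sin(\tau-\tau_0)$ solves Eq. (2). By the spacing of its zeros, $\tau$ advances by at most $T+\pi$ in a time $T$.

Modulation alone gives no geometric squeezing. It preserves rotational symmetry, so the variance of $X(\theta)$ stays independent of $\theta$ and hence at or above the SQL.

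## III. Spin-Orbit Coupling Induced Geometric Squeezing

### A. Hamiltonian and main result

In the laboratory frame, the normalized spinor $\Psi=(\psi_\uparrow,\psi_\downarrow)^{\mathsf T}$ obeys

$$i\partial_t\Psi=\Big[\frac{\mathbf p^2}{2}+\frac{w(t)r^2}{2}+\boldsymbol\alpha(t)\cdot\mathbf p\,\sigma_x+\mathbf B(t)\cdot\boldsymbol\sigma+g|\Psi|^2\Big]\Psi. \tag{6}$$

Here $g\ge0$ is the dimensionless interaction strength, called $gNm$ in Ref. [7]. A control is *admissible* if $w$, $\boldsymbol\alpha$ and $\mathbf B$ are piecewise smooth, $0\le w\le1$ and $|\boldsymbol\alpha|\le\alpha$. The uniform field $\mathbf B$ is unrestricted, and finitely many instantaneous spin rotations are allowed. The model of Ref. [7] is the case $w=1$, $\boldsymbol\alpha=\alpha(\cos\Omega t,\sin\Omega t)$, $\mathbf B=-J\hat{\mathbf z}$.

The initial state is $\Psi_0=\chi\phi_g$. Here $\phi_g$ is the ground state of Eq. (5), and the unit spinor $\chi$ has two nonzero components. By the standard energy and Brezis-Gallouet argument [20], solutions are global and remain smooth and rapidly decaying in space.

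Let $N_\sigma=\|\psi_\sigma\|^2$, where $\|\cdot\|$ is the $L^2$ norm. Let $\Delta_\sigma^2(\theta)$ be the variance of $X(\theta)$ in $\psi_\sigma/\sqrt{N_\sigma}$. The joint-noise factor of Ref. [7], in its spin-resolved form, is

$$S(\theta)=2\big[\Delta_\downarrow^2(\theta)+\Delta_\uparrow^2(\theta+\pi/2)\big]. \tag{7}$$

The minima over $\theta$ are $\Delta^2_{\sigma,\min}$ and $S_{\min}$. They take the same values in the laboratory frame and in any rotating frame.

**Theorem.** Fix any $\alpha>0$ and $g\ge0$, and let $\Gamma_*=2\kappa/3$.

(a) For every $0<\Gamma<\Gamma_*$ and all sufficiently large $T$, there is an admissible control with $w\in\{0,1\}$ such that, at time $T$,

$$\Delta^2_{\uparrow,\min},\ \ \Delta^2_{\downarrow,\min},\ \ S_{\min},\ \ \big|N_\sigma-|\chi_\sigma|^2\big|\ \le\ e^{-\Gamma T}. \tag{8}$$

(b) There is $c=c(\alpha,g)>0$ such that, for every admissible control and every $T$,

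$$\Delta^2_{\sigma,\min}\ge\frac{cN_\sigma\,e^{-\Gamma_*T}}{(1+T)^2},\qquad S_{\min}\ge\frac{c\,e^{-\Gamma_*T}}{(1+T)^2}. \tag{9}$$

(c) If $w\equiv1$, Eq. (9) holds without the factors $e^{-\Gamma_*T}$.

The optimal exponent is therefore $\Gamma_*$, independently of $\alpha$ and $g$. Part (c) shows that the exponential law of Ref. [7] must be transient, and that no spin control can sustain it in a static trap.

To prove (a), fix $\epsilon>0$, take a large squeezing factor $s$, and set

$$\mu=s^{1+2\epsilon},\qquad \Lambda=\mu s,\qquad P=\Lambda s^{\epsilon}. \tag{10}$$

Constants $C$ may depend on $\alpha$, $g$, $\chi$ and $\epsilon$, but not on $s$ or $T$.

### B. Spin-dependent lens

With the trap off and $g=0$, the Hamiltonian is diagonal in $\mathbf p$. The propagator over a time $t$ is then exactly $\mathsf F_tU(\mathbf p)$, with $U(\mathbf p)\in SU(2)$.

**Lemma 2.** For large $s$ there is an admissible sequence of duration 2, with the trap off, such that

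$$\big\|U(\mathbf p)-e^{-i\sigma_zp_xp_y/\mu^2}\big\|\le C\Lambda^{-2}\qquad\text{for }|\mathbf p|\le P. \tag{11}$$

*Proof.* With $p_\pm=(p_x\pm p_y)/\sqrt2$ we have $p_xp_y=(p_+^2-p_-^2)/2$. It suffices to treat each $p=p_\pm$ in unit time.

Let $\gamma$ be a smooth cutoff that equals 1 on $[-1,1]$ and is supported in $(-2,2)$. Extend $\vartheta(p)=\pm\gamma(p/P)p^2/2\mu^2$ with period $2\pi P$. Since $P/\mu^2=s^{-\epsilon}$ and $P^{-1}\le s^{-\epsilon}$, the $k$th derivative of $e^{-i\vartheta}$ is bounded by $C_ks^{-k\epsilon}$.

Jackson's theorem states that a $2\pi$-periodic function $G$ is approximated by a trigonometric polynomial of degree $d$ with uniform error at most $C_kd^{-k}\sup|G^{(k)}|$. We apply it in the variable $p/P$ with $d=\lfloor\alpha P\rfloor$. The error is $O(s^{-k\epsilon})$, which is $O(\Lambda^{-4})$ for a large fixed $k$. After a rescaling, we obtain a polynomial $U_1$ with $|U_1|\le1$ and $|U_1-e^{-i\vartheta}|\le C\Lambda^{-4}$.

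By the Fejér-Riesz theorem, there is a trigonometric polynomial $U_2$ of degree at most $d$ with $|U_1|^2+|U_2|^2=1$. Hence $|U_2|\le C\Lambda^{-2}$, and

$$\begin{pmatrix}U_1&-\bar U_2\\ U_2&\bar U_1\end{pmatrix}=e^{-i\sigma_z\vartheta}+O(\Lambda^{-2}). \tag{12}$$

We now use Theorem 2 of Ref. [13]. It states that an $SU(2)$-valued Laurent polynomial in $z$, of degree $n$ and definite parity, is a constant $SU(2)$ matrix times $n$ factors $z\Pi_j+z^{-1}(1-\Pi_j)$, where the $\Pi_j$ are rank-one projectors. The matrix in Eq. (12) is even in $z=e^{-ip/2P}$ and has degree at most $2d$.

Each factor has the form $\exp(-ip\,\mathbf n_j\cdot\boldsymbol\sigma/2P)$ with $|\mathbf n_j|=1$. It is produced by SOC of strength $\alpha$ acting for a time $1/(2\alpha P)$ between two spin rotations. The total time is at most $d/(\alpha P)\le1$, and the SOC is off for the remainder. ∎

### C. Protocol

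The protocol has three steps.

1. Use Lemma 1 to realize the one-body propagator $\mathsf F_1\mathsf D_\Lambda$.
2. Apply the sequence of Lemma 2.
3. Use Lemma 1 to realize the one-body propagator $\mathsf D_{1/\mu}\mathsf F_{-3}$.

In steps 1 and 3 we set $\boldsymbol\alpha=\mathbf B=0$. The total duration is at most $\kappa^{-1}\ln(\Lambda\mu)+T_0$, with $T_0$ an absolute constant. Given $T$, we choose

$$s=\exp\Big[\frac{\kappa(T-T_0)}{3+4\epsilon}\Big] \tag{13}$$

and spend any spare time in the initial stationary state.

Step 1 is exactly solvable at any $g$. Take $\lambda(0)=1$ and $\dot\lambda(0)=0$ in Eq. (4). Then $u$ equals $\Psi_0$ up to a phase, whereas linear evolution would give $e^{-i\tau h}\Psi_0$. The state after step 1 is therefore

$$\mathsf F_1\mathsf D_\Lambda\Phi,\qquad \Phi=e^{i\tau_1h}\Psi_0, \tag{14}$$

where $\tau_1$ is the elapsed value of $\tau$. Since $\|h^k\Phi\|=\|h^k\Psi_0\|$ for all $k$, every Schwartz seminorm of $\Phi$ is bounded independently of $s$.

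If the lens were exact and steps 2 and 3 were linear, the final state would be

$$\Psi_*=\mathsf D_{1/\mu}\,e^{-i\sigma_zp_xp_y/\mu^2}\,\mathsf D_\Lambda\Phi=e^{-i\sigma_zp_xp_y}\,\mathsf D_s\Phi. \tag{15}$$

## IV. Two-Mode Geometric Squeezing

In the Heisenberg picture, $e^{-i\sigma_zp_xp_y}$ leaves $\mathbf p$ unchanged and sends

$$x\to x+\sigma_zp_y,\qquad y\to y+\sigma_zp_x .$$

For spin up it maps $Y$ to $y/2$. For spin down it maps $X$ to $x/2$. Both coordinates have been compressed by $\mathsf D_s$, so

$$\|Y\psi_{*\uparrow}\|=\frac{\|y\Phi_\uparrow\|}{2s},\qquad \|X\psi_{*\downarrow}\|=\frac{\|x\Phi_\downarrow\|}{2s}. \tag{16}$$

The two components are squeezed simultaneously and along orthogonal directions. This is the combination measured by Eq. (7) at $\theta=0$, so $S(0)=O(s^{-2})$. For $g=0$ the target state has $S(0)=1/(2s^2)$.

Equation (13) gives $s^{-2}\propto e^{-2\kappa T/(3+4\epsilon)}$. The factor 3 arises because bounded SOC can implement the lens only after an extra compression by about $s$. The trap must amplify by $s^2$ and later undo one factor of $s$.

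## V. Influence of Interatomic Interactions

We now show that the solution of Eq. (6) is close enough to $\Psi_*$ to inherit Eq. (16). The reason is that the time integral of the peak density is small in both remaining steps.

### A. Lens stage

Let the clock run over $t\in[1,3]$ during step 2. The linear solution is $\Psi_L=\mathsf F_tU_t(\mathbf p)\mathsf D_\Lambda\Phi$. Differentiating the spin evolution with respect to $\mathbf p$ bounds the $k$th derivatives of $U_t$ by $(2\alpha)^k$, whatever the number of rotations. The same holds for the spin propagator between any two times in $[1,3]$.

The amplitude $U_t(\mathbf p)\Lambda^{-1}\hat\Phi(\mathbf p/\Lambda)$ and its first three derivatives are thus bounded by $C/\Lambda$. In the Fourier integral for $\Psi_L$, put $\mathbf k=\mathbf p-\mathbf r/t$. The operator $(1+t^2k^2)^{-1}(1+it\,\mathbf k\cdot\nabla_{\mathbf k})$ leaves $e^{-itk^2/2}$ invariant. Three integrations by parts with it give an integrand bounded by $C\Lambda^{-1}(1+k)^{-3}$. Hence

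$$\|\Psi_L\|_\infty\le C/\Lambda. \tag{17}$$

Define

$$\mathcal N_t(\psi)=\|\psi\|+\|(\mathbf r-t\mathbf p)^2\psi\|+\Lambda^{-2}\|\mathbf p^2\psi\|.$$

This norm is bounded for the state (14) at $t=1$. Linear propagation increases it by at most a constant factor, because $\mathbf r-t\mathbf p$ is conserved in free flight and its commutators with $U$ are bounded.

We use the standard two-dimensional inequalities

$$\|\psi\|_\infty^2\le C\|\psi\|\,\|\nabla^2\psi\|,\qquad \|\nabla^2(|\psi|^2\psi)\|\le C\|\psi\|_\infty^2\|\nabla^2\psi\|.$$

Since $\mathbf r-t\mathbf p=-t\,e^{ir^2/2t}\,\mathbf p\,e^{-ir^2/2t}$, they imply

$$\|\psi\|_\infty^2\le C\|\psi\|\,\mathcal N_t(\psi),\qquad \mathcal N_t(|\psi|^2\psi)\le C\|\psi\|_\infty^2\,\mathcal N_t(\psi).$$

Let $I(t)=\int_1^t\|\Psi\|_\infty^2dt'$. Duhamel's formula and Gronwall's inequality give $\mathcal N_t(\Psi)\le Ce^{CI}$ and $\|\Psi-\Psi_L\|\le gI$. As long as $I\le1$, we therefore have

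$$\dot I\le2\|\Psi_L\|_\infty^2+2\|\Psi-\Psi_L\|_\infty^2\le C\Lambda^{-2}+CI.$$

For large $s$ it follows that $I\le C\Lambda^{-2}$ throughout the step.

Consider the error

$$E=\mathsf F_{-3}\Psi(3)-e^{-i\sigma_zp_xp_y/\mu^2}\mathsf D_\Lambda\Phi .$$

The part of $\mathsf D_\Lambda\Phi$ with $|\mathbf p|>P$ has norm smaller than any inverse power of $s$. Lemma 2 and the bound on $I$ thus give $\|E\|\le C\Lambda^{-2}$.

We also have $\|r^2E\|\le C$ and $\|\mathbf p^2E\|\le C\Lambda^2$. For the first term of $E$ this follows from $\mathcal N_3(\Psi)\le C$, and for the second from $\Lambda/\mu^2\le1$. The Cauchy-Schwarz inequality then yields $\|\mathbf rE\|\le C/\Lambda$ and $\|\mathbf pE\|\le C$. Thus $E'=\mathsf D_{1/\mu}E$ obeys

$$\|E'\|\le Cs^{-2},\qquad \|\mathbf rE'\|+\|\mathbf pE'\|\le Cs^{-1}. \tag{18}$$

Linear evolution through step 3 would produce exactly $\Psi_*+E'$.

### B. Final stage

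Apply Eq. (4) to step 3, now with $\lambda(T)=1$ and $\dot\lambda(T)=0$. Then $u$ solves Eq. (5) on an interval $[0,\tau_3]$ with $\tau_3\le T+\pi$, and

$$u(0)=e^{i\tau_3h}(\Psi_*+E'),\qquad u(\tau_3)=\Psi(T).$$

We compare $u$ with the linear solution $v(\tau)=e^{-i\theta h}\Psi_*$, where $\theta=\tau-\tau_3$.

We first show that $v$ is dilute. In the coordinates $q_\pm=(x\pm y)/\sqrt2$, the map $\Phi_\sigma\mapsto v_\sigma$ is a product of two one-dimensional Gaussian unitaries. They act as

$$q_\pm\to s^{-1}\cos\theta\;q_\pm+s(\sin\theta\pm\sigma\cos\theta)\,p_\pm ,$$

with $\sigma=\pm1$ for the two spins. By the Iwasawa decomposition, each is an oscillator evolution followed by a stretch and a quadratic phase. The stretch factors $\ell_\pm$ are

$$\ell_\pm^2=s^{-2}\cos^2\theta+s^2(\sin\theta\pm\sigma\cos\theta)^2 .$$

The oscillator evolutions commute with $h$, and $\|\psi\|_\infty\le C\|h\psi\|$. Hence $\|v_\sigma\|_\infty^2\le C/(\ell_+\ell_-)$. Moreover,

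$$\ell_+^2\ell_-^2\ge s^4\cos^22\theta+2\cos^2\theta\ge\tfrac12(1+s^4\cos^22\theta).$$

Integration gives

$$I_v\equiv\int_0^{\tau_3}\|v\|_\infty^2\,d\tau\le CTs^{-2}\ln s\le CT^2s^{-2}. \tag{19}$$

Next we use the Strichartz estimate for the harmonic oscillator [21,22], summed over unit time intervals. If $(i\partial_\tau-h)\psi=G_1+G_2$ on an interval of length $O(T)$, then

$$\|\psi\|_{L^\infty_\tau L^2}+\|\psi\|_{L^4_{\tau,\mathbf r}}\le CT\Big(\|\psi(0)\|+\|G_1\|_{L^1_\tau L^2}+\|G_2\|_{L^{4/3}_{\tau,\mathbf r}}\Big). \tag{20}$$

Introduce the pointwise weight

$$|\psi|_s^2=|\psi|^2+s^{-2}\big(r^2|\psi|^2+|\nabla\psi|^2\big).$$

The operators $\mathbf r\cos\tau-\mathbf p\sin\tau$ and $\mathbf r\sin\tau+\mathbf p\cos\tau$ commute with $i\partial_\tau-h$. The squared moduli of their actions on $\psi$ sum to $r^2|\psi|^2+|\nabla\psi|^2$. Equation (20) therefore also holds with $|\cdot|_s$ in place of the modulus.

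Let $Z$ be the left side of Eq. (20) for $|u-v|_s$. By Eq. (18), the initial norm of $|u-v|_s$ is at most $Cs^{-2}$. The norm of $|v|_s$ is at most $C$ in $L^\infty_\tau L^2$ and at most $CT$ in $L^4$. The nonlinearity satisfies

$$\big||u|^2u\big|_s\le6|v|^2|u|_s+6|u-v|^2|u|_s .$$

Treating the first term as $G_1$ and the second as $G_2$, Hölder's inequality gives

$$Z\le CT\big[s^{-2}+I_v(1+Z)+Z^2(T+Z)\big]. \tag{21}$$

This holds on every initial subinterval, and $s$ is exponentially large in $T$. Continuity in the endpoint and Eq. (19) then give $Z\le CT^3s^{-2}$.

Combining this with Eq. (16), we obtain at time $T$

$$\|Y\psi_\uparrow\|+\|X\psi_\downarrow\|\le Cs^{-1}+CsZ\le CT^3s^{-1},\qquad \big|N_\sigma-|\chi_\sigma|^2\big|\le CT^3s^{-2}.$$

Both minimum variances and $S_{\min}$ are thus at most $CT^6s^{-2}$. Choosing $\epsilon$ so that $2\kappa/(3+4\epsilon)>\Gamma$ proves part (a).

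## VI. Limit on the Squeezing Rate

Consider now an arbitrary admissible control. The idea is to find a quadrature that is conjugate to the squeezed one and cannot have grown much.

For a real solution $f$ of Eq. (2), define

$$\mathbf A=f\mathbf p-\dot f\mathbf r,\qquad \mathcal Q=\|\mathbf A\Psi\|^2+gf^2\!\int n^2\,d^2r,$$

where $n=|\Psi|^2$. Without SOC, $\mathcal Q$ is conserved; this is the pseudoconformal law associated with Eq. (4). Uniform spin rotations also leave it unchanged.

Let $\tilde n=\Psi^\dagger\sigma_x\Psi$. The SOC adds $-\dot f\boldsymbol\alpha\sigma_x$ to $d\mathbf A/dt$ and $-\boldsymbol\alpha\cdot\nabla\tilde n$ to $\partial_tn$. Therefore

$$\dot{\mathcal Q}=-2\dot f\langle\sigma_x\boldsymbol\alpha\cdot\mathbf A\rangle+2gf^2\!\int\tilde n\,\boldsymbol\alpha\cdot\nabla n\,d^2r. \tag{22}$$

Put $F=\max_{[0,T]}|f|_t$ and $\mathcal A=\max_{[0,T]}\sqrt{\mathcal Q}$. The first term in Eq. (22) is at most $2\alpha F\mathcal A$. The second describes the pumping of interaction energy by SOC. Appendix A proves that

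$$\int_0^T|f|\,\Big|\int\tilde n\,\boldsymbol\alpha\cdot\nabla n\,d^2r\Big|\,dt\le C(1+T)(\mathcal A+F). \tag{23}$$

Since $\mathcal Q(0)\le CF^2$, we find $\mathcal A^2\le C(1+T)F(\mathcal A+F)$, and hence

$$\mathcal A\le C(1+T)F. \tag{24}$$

Now normalize $f$ so that $|f|_T=1$. Write $X(\theta)=(\mathbf e_1\cdot\mathbf r+\mathbf e_2\cdot\mathbf p)/2$, with $\mathbf e_1=(\cos\theta,\sin\theta)$ and $\mathbf e_2=(-\sin\theta,\cos\theta)$. At time $T$, the vector $\mathbf e=f\mathbf e_1+\dot f\mathbf e_2$ has unit length and $[X(\theta),\mathbf e\cdot\mathbf A]=i/2$. The uncertainty relation in each spin component gives, for every $\theta$,

$$\Delta_\sigma^2(\theta)\ge\frac{N_\sigma}{16\mathcal A^2},\qquad S(\theta)\ge\frac1{8\mathcal A^2}. \tag{25}$$

If $w\equiv1$, then $F=1$, and Eqs. (24) and (25) prove part (c).

For general $w$, the transfer matrix from $T$ back to $T/3$ has unit determinant. Its smaller singular value is at most 1, so we can choose $f$ with $|f|_T=1$ and $|f|_{T/3}\le1$. Every time in $[0,T]$ lies within $T/3$ of one of these two instants. Lemma 1 then gives $F\le Ce^{\kappa T/3}$, and Eqs. (24) and (25) prove part (b). ∎

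## VII. Discussion

The exponent $\Gamma_*$ corresponds to about 4.4 dB per trap period. For comparison, the weak-coupling example of Ref. [7] has the transient exponent $0.0125\,\omega$, for one noninteracting component. Our statement is asymptotic: the control depends on $T$, and the time at which Eq. (8) starts to hold depends on $\alpha$, $g$, $\chi$ and $\Gamma$. We have not evaluated that time or performed simulations.

The squeezing persists once it has been prepared. If the trap stays on and the SOC off, the estimate of Sec. V B extends unchanged over $[T,2T]$. Linear evolution only rotates the guiding-center plane, so Eq. (8) holds throughout this interval.

The final state is not in the lowest Landau level. As in Ref. [4], the cyclotron mode is squeezed as well, which is what keeps the gas dilute in Eq. (19). We use $S$ as the figure of merit defined in Ref. [7] and make no claim about entanglement between atoms.

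The theorem concerns Eq. (6), including a steerable SOC direction and arbitrarily fast spin rotations. The protocol uses $O(s^{2+3\epsilon})$ rotations, expands the cloud by a factor of order $s^{2+2\epsilon}$, and passes through tight foci. In an experiment, the available Rabi frequency, trap anharmonicity and the breakdown of the two-dimensional mean-field description would limit $s$. Parts (b) and (c) remain valid for any bounded Rabi frequency, since such controls are admissible.

## VIII. Conclusion

We have shown that SOC of any strength can squeeze both spin components of an interacting BEC exponentially and without bound, with the joint-noise factor tending to zero. The added resources are uniform spin rotations and on-off switching of an isotropic trap. The optimal exponent is $2\kappa/3$ for every repulsive interaction, whereas a static trap permits at most a $T^{-2}$ decay. The best rate at a bounded Rabi frequency remains open.

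## Appendix A: Interaction Energy Pumped by Spin-Orbit Coupling

We prove Eq. (23) by adapting the bilinear virial identity of Planchon and Vega [23] to spinors with SOC and a time-dependent trap.

Fix a unit vector $\mathbf e$. Let $q=\mathbf e\cdot\mathbf r$ and $\alpha_e=\mathbf e\cdot\boldsymbol\alpha$, and let a prime denote $\partial_q$. Write $(\cdot,\cdot)$ for the inner product over spin and the transverse coordinate $q_\perp$. Define

$$\rho=(\Psi,\Psi),\quad j=\operatorname{Im}(\Psi,\Psi'),\quad \tilde\rho=(\sigma_x\Psi,\Psi),\quad \tilde j=\operatorname{Im}(\sigma_x\Psi,\Psi'),$$

and $\Pi=\frac g2\int n^2dq_\perp\ge0$. The transverse one-body terms and $\mathbf B\cdot\boldsymbol\sigma$ are self-adjoint and independent of $q$, so they do not contribute to $\partial_t\rho$ or $\partial_tj$. Equation (6) gives

$$\partial_t\rho=-(j+\alpha_e\tilde\rho)',\qquad \partial_tj=-\big[(\Psi',\Psi')-\tfrac14\rho''+\Pi+\alpha_e\tilde j\big]'-wq\rho. \tag{A1}$$

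Where $\rho>0$, decompose $\Psi'=\rho^{-1}(\rho'/2+ij)\Psi+\Psi_\perp$ with $(\Psi,\Psi_\perp)=0$. Set

$$b^2=\rho\,(\Psi_\perp,\Psi_\perp)=\rho\,(\Psi',\Psi')-j^2-\rho'^2/4,\qquad b\ge0.$$

Then $|(\sigma_x\Psi,\Psi_\perp)|\le b$. Taking the real and imaginary parts of $(\sigma_x\Psi,\Psi')$ yields

$$|\tilde\rho'|\le|\rho'|+2b,\qquad |\rho\tilde j-j\tilde\rho|\le\rho b. \tag{A2}$$

These bounds hold trivially, with $b=0$, where $\rho=0$.

Let $G(q)=\int\operatorname{sgn}(q-q_1)\rho(q_1)\,dq_1$ and

$$M=\int G\,(fj-\dot fq\rho)\,dq .$$

We have $|G|\le1$, $G'=2\rho$ and $\partial_tG=-2(j+\alpha_e\tilde\rho)$. Using Eqs. (2) and (A1) and integrating by parts, we obtain

$$\dot M=f\!\int\!\big[\rho'^2+2b^2+2\rho\Pi+2\alpha_e(\rho\tilde j-j\tilde\rho)\big]dq-\dot f\alpha_e\!\int\! G\tilde\rho\,dq. \tag{A3}$$

The identity $(\Psi,\mathbf e\cdot\mathbf A\,\Psi)=fj-\dot fq\rho-if\rho'/2$ and the Cauchy-Schwarz inequality give

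$$|M|\le\mathcal A,\qquad |f|\!\int\!\rho^2dq\le|f|\sup\rho\le\tfrac12\!\int\!|f\rho'|\,dq\le\mathcal A .$$

Insert Eq. (A2) into Eq. (A3) and use $2\alpha\rho b\le b^2+\alpha^2\rho^2$. The result is

$$|f|\int(\rho'^2+b^2)\,dq\le\operatorname{sgn}(f)\,\dot M+\alpha^2\mathcal A+\alpha F .$$

By Lemma 1, the zeros of $f$ divide $[0,T]$ into at most $T/\pi+2$ intervals. On each, $M$ changes by at most $2\mathcal A$, and $M$ is continuous across spin rotations. Equation (A2) also gives $\rho'^2+\tilde\rho'^2\le6(\rho'^2+b^2)$. Hence, uniformly in $\mathbf e$,

$$\int_0^T|f|\int(\rho'^2+\tilde\rho'^2)\,dq\,dt\le C(1+T)(\mathcal A+F). \tag{A4}$$

Finally, let $\mathbf e=(\cos\beta,\sin\beta)$. Plancherel's theorem and the Fourier slice theorem give

$$\Big|\int\tilde n\,\boldsymbol\alpha\cdot\nabla n\,d^2r\Big|\le\frac\alpha2\int|\mathbf k|\big(|\hat n|^2+|\hat{\tilde n}|^2\big)d^2k=\frac{\alpha}{4\pi}\int_0^\pi\!d\beta\int(\rho'^2+\tilde\rho'^2)\,dq .$$

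Together with Eq. (A4), this proves Eq. (23).
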